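\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\LocalMax}{\textsf{LocalMax}}
\newcommand{\LocalSum}{\textsf{LocalSum}}
\newcommand{\ball}{{\upharpoonright}}

\title{Short Proofs for the Expressive Power of Graph Neural Networks with Node Identifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph neural networks (GNNs) are often run on graphs whose nodes carry unique identifiers, or keys. Soeteman, Benedikt, Grohe and ten Cate studied the queries that a GNN can express when its answer must not depend on the keys. With arbitrary combination functions, max-aggregation stays within order-invariant first-order logic, whereas sum-aggregation expresses every strongly local query. With continuous combination functions and an output that is never zero, keys add nothing. We give short, self-contained proofs of these theorems in full generality. The bound for max-aggregation takes one induction and one application of Ramsey's theorem. In the continuous case, one finite tree replaces Leighton's theorem and covers of large girth.
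\end{abstract}

\section{Introduction}

A graph neural network (GNN) repeatedly updates a vector at every node of a graph. Each layer aggregates the vectors of the neighbors, usually by a maximum or a sum, and combines the result with the node's own vector. Such networks distinguish no more than color refinement does~\cite{Morris,Xu}, and the queries they express are closely tied to modal logics~\cite{Barcelo,SL}. Unique node identifiers remove this limitation~\cite{Abboud,Loukas}, but the answer may then depend on the identifiers chosen~\cite{Bechler}.

Soeteman, Benedikt, Grohe and ten Cate~\cite{SBGC} call a GNN \emph{key-invariant} if this dependence never occurs, and they investigate the expressive power of such GNNs. Their proofs draw on embedded finite model theory and on the theory of finite graph covers. We ask:
\begin{itemize}
\item[(*)] \emph{How much of this machinery do their general theorems need?}
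\end{itemize}

\subsection*{Contributions}

No single statement in~\cite{SBGC} is designated as the main theorem. We take it to be the following contrast, which is highlighted in their introduction.
\begin{itemize}
\item With arbitrary combination functions, key-invariant \LocalMax{} GNNs express only queries of order-invariant first-order logic (Theorem~\ref{thm:max}). Key-invariant \LocalSum{} GNNs express exactly the strongly local queries (Theorem~\ref{thm:sum}).
\end{itemize}
We also reprove the other general classification highlighted there.
\begin{itemize}
\item With continuous combination functions and nonzero outputs, key-invariant GNNs of either kind are no stronger than GNNs without keys (Theorems~\ref{thm:maxcollapse} and~\ref{thm:sumcollapse}).
\end{itemize}
All four statements are due to~\cite{SBGC}, and we use no lemma of that paper. Table~\ref{tab:comparison} compares the proofs. The gain is smallest for Theorem~\ref{thm:sum}, whose original proof is already short. We do not revisit the other results of~\cite{SBGC}, such as those on isomorphism types, counting logic and undecidability.

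\begin{table}[ht]
\centering\small
\caption{Ingredients of the proofs.}\label{tab:comparison}
\begin{tabular}{p{1.5cm}p{7.2cm}p{5.8cm}}
\toprule
Theorem & In~\cite{SBGC} & Here\\
\midrule
\ref{thm:max} & Output functions and witness queries for each feature and atomic type; tie-breaking; embedded finite models; locally generic collapse~\cite{BDLW} & Preimages of relations; Ramsey's theorem\\
\addlinespace
\ref{thm:sum} & Hamel basis; pairing functions; nested multiset codes & Hamel basis; unions of subgraphs\\
\addlinespace
\ref{thm:maxcollapse} & Perturbation; bisimulation products; upgrading of bounded bisimulations~\cite{Otto} & Perturbation; one tree\\
\addlinespace
\ref{thm:sumcollapse} & Perturbation; Leighton's theorem~\cite{Leighton}; covers of large girth from finite groups & Perturbation; the same tree; completion of matchings\\
\bottomrule
\end{tabular}
\end{table}

Several ideas are borrowed. From~\cite{SBGC} we keep three: naming a maximum by a neighbor that attains it, perturbing repeated values into keys, and sending rationally independent reals (see also~\cite{Wagstaff}). Our Ramsey step is the classical one behind generic collapse~\cite{BDLW,OV} and order-invariant local algorithms~\cite{NS}. Collecting a neighborhood by flooding is standard in distributed computing, and Loukas~\cite{Loukas} brought that model to GNNs. Our tree is a truncated form of the common universal cover~\cite{Angluin,Leighton}, and unravellings are a familiar tool for GNNs~\cite{Barcelo,WC}. The completion of matchings is the device of Hall and Stallings~\cite{Hall,Stallings}.

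\subsection*{Outline}

Section~\ref{sec:prelim} gives the definitions and Section~\ref{sec:oblivious} treats GNNs without keys. Sections~\ref{sec:max} and~\ref{sec:sum} state the theorems and explain the ideas. Section~\ref{sec:further} notes two extensions. The appendices contain the complete proofs. Those of the main theorem, in Appendices~\ref{app:max} and~\ref{app:sum}, can be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Data model}

We use the setting of~\cite{SBGC}. Graphs are finite, undirected and loop-free. Each node $v$ has a label $\lab(v)\in\{0,1\}^\Pi$, for a fixed finite set $\Pi$, and a set of neighbors $N(v)$. A \emph{valuation} is a map $\val:V(G)\to\R$. An injective valuation is a \emph{keying}, written $\key$.

A \emph{pointed graph} $G^u$ is a graph with a chosen node $u$. We write $G^u\ball r$ for the pointed subgraph induced by the nodes within distance $r$ of $u$. A \emph{node query} $\Q$ is a class of pointed graphs closed under isomorphism, and $\Q^c$ is its complement. The query is \emph{strongly local} if, for some $r$, we always have $G^u\in\Q\iff G^u\ball r\in\Q$.

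\subsection{GNNs}

On a graph with a valuation, a GNN with $L$ layers computes vectors $h_i(v)\in\R^{D_i}$, with $D_L=1$, by
\[
h_0(v)=(\lab(v),\val(v)),\qquad
h_{i+1}(v)=\com_{i+1}\Bigl(h_i(v),\ \mathop{\mathsf{agg}}_{w\in N(v)}h_i(w)\Bigr).
\]
Here $\mathsf{agg}$ is the coordinatewise maximum in a \LocalMax{} GNN and the sum in a \LocalSum{} GNN. It returns $0$ when there are no neighbors. The combination functions $\com_i$ are arbitrary unless we say otherwise. The GNN is \emph{continuous} if they all are. It is a \emph{ReLU GNN} if they are composed of rational affine maps and $\mathrm{ReLU}(x)=\max(x,0)$.

The GNN \emph{accepts} at $u$ if $h_L(u)>0$. It is \emph{key-invariant} if acceptance is the same for all keyings of each pointed graph. It then \emph{expresses} the query consisting of the accepted pointed graphs. It is \emph{key-oblivious} if it ignores the valuation. It is a $({>}0/{<}0)$ GNN if its output on keyed graphs is never $0$.

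\paragraph{Logics.}
Formulas of \emph{modal logic} are built from $\top$ and $p\in\Pi$ by $\neg$, $\wedge$ and $\Diamond$ (``at some neighbor''). An $\mathrm{FO}(<)$ formula is a first-order formula with atoms $E(x,y)$, $p(x)$ and $x<y$. A query $\Q$ is in $\mathrm{OrdInvFO}$ if some $\mathrm{FO}(<)$ formula $\psi(x)$ satisfies
\[
(G,<)\models\psi(u)\iff G^u\in\Q
\]
for every $G^u$ and every linear order $<$ on $V(G)$.

\paragraph{External facts.}
We rely on three textbook facts.
\begin{itemize}
\item \emph{Ramsey's theorem}~\cite{Ramsey}: if the $m$-element subsets of $\mathbb N$ are colored with finitely many colors, then all $m$-element subsets of some infinite $K\subseteq\mathbb N$ have the same color.
\item There are continuum many reals that are linearly independent over $\mathbb Q$.
\item Every real function on a closed discrete subset of $\R^d$ extends continuously to $\R^d$ (a case of Tietze's theorem).
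\end{itemize}

\section{Key-Oblivious GNNs}\label{sec:oblivious}

This section prepares for the continuous case and covers both aggregations at once.

\subsection{Color Refinement and Bisimulation}

For nodes $a,b$ of possibly different graphs, let $a\sim_0 b$ if their labels agree. Let $a\sim_{i+1}b$ if $a\sim_i b$ and the $\sim_i$-classes of their neighbors form the same set (for \LocalMax) or the same multiset (for \LocalSum). Thus $\sim_i$ is $i$-step bisimilarity in the first case and $i$-round color refinement in the second.

A query is \emph{$L$-round invariant} if it does not separate $G^u$ from $H^v$ when $u\sim_L v$. For \LocalSum, it is \emph{CR-invariant} if it does not separate them when $u\sim_i v$ for all $i$.

\begin{definition}
An \emph{$L$-cover} $\pi:T^t\to G^u$ is a map of nodes that preserves labels and edges, sends $t$ to $u$, and maps $N(x)$ onto $N(\pi(x))$ for every $x$ at distance less than $L$ from $t$. For \LocalSum, these maps between neighborhoods must be bijections.
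\end{definition}

\begin{lemma}\label{lem:transfer}
Let $\pi:T^t\to G^u$ be an $L$-cover. Give $G$ any valuation $\val$ and give $T$ the valuation $\val\circ\pi$. Then a GNN with at most $L$ layers has the same output at $t$ and at $u$.
\end{lemma}

In particular, every query expressed by a key-invariant GNN is strongly local, since the inclusion of $G^u\ball L$ in $G^u$ is an injective $L$-cover.

\begin{lemma}\label{lem:tree}
If $u\sim_L v$, then some pointed tree $T^t$ of depth at most $L$ has $L$-covers to both $G^u$ and $H^v$.
\end{lemma}

\subsection{Characterizations}

The next proposition is known; see~\cite{Morris,SL,Xu} and~\cite[Section~3]{SBGC}. We reprove it because its existing proof carries part of the difficulty of the collapse theorems.

\begin{proposition}\label{prop:oblivious}
For either aggregation, these conditions on a query $\Q$ are equivalent:
\begin{enumerate}
\item[(a)] $\Q$ is $L$-round invariant for some $L$;
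\item[(b)] some key-oblivious GNN expresses $\Q$;
\item[(c)] some key-oblivious GNN with outputs $\pm1$ expresses $\Q$, and it is a ReLU GNN (for \LocalMax) or continuous (for \LocalSum);
\item[(d)] $\Q$ is definable in modal logic (for \LocalMax), or strongly local and CR-invariant (for \LocalSum).
\end{enumerate}
\end{proposition}

\section{Local Max GNNs}\label{sec:max}

\subsection{Continuous Combination Functions}

\begin{lemma}\label{lem:collapse}
For either aggregation, if $\Q$ and $\Q^c$ are expressed by key-invariant continuous GNNs with at most $L$ layers, then $\Q$ is $L$-round invariant.
\end{lemma}

The reason is that acceptance passes from a graph to any of its $L$-covers. If two equivalent graphs received different answers, the tree of Lemma~\ref{lem:tree} would lie in both $\Q$ and $\Q^c$.

\begin{theorem}[{\cite[Section~4.1]{SBGC}}]\label{thm:maxcollapse}
For \LocalMax{} GNNs, these conditions on a query $\Q$ are equivalent:
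\begin{enumerate}
\item[(1)] some key-invariant continuous $({>}0/{<}0)$ GNN expresses $\Q$;
\item[(2)] each of $\Q$ and $\Q^c$ is expressed by some key-invariant continuous GNN;
\item[(3)] some key-oblivious ReLU GNN expresses $\Q$;
\item[(4)] $\Q$ is definable in modal logic.
\end{enumerate}
\end{theorem}

\subsection{Arbitrary Combination Functions}

\begin{theorem}[{\cite[Section~4.2.3]{SBGC}}]\label{thm:max}
Every query expressed by a key-invariant \LocalMax{} GNN is in $\mathrm{OrdInvFO}$.
\end{theorem}

The proof in~\cite{SBGC} represents the \emph{value} of each feature as a function of a uniquely determined tuple of nodes. We avoid representing values, and prove instead that \emph{every relation} among the vectors of a layer is definable. A combination function then costs nothing, since the preimage of a relation is again a relation. A maximum costs two quantifiers, and ties need no attention. What remains at the input layer is a finite list of relations among keys. Ramsey's theorem lets us choose keys on which these depend only on the order.

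\section{Local Sum GNNs}\label{sec:sum}

\subsection{Continuous Combination Functions}

\begin{theorem}[{\cite[Section~5.1]{SBGC}}]\label{thm:sumcollapse}
For \LocalSum{} GNNs, these conditions on a query $\Q$ are equivalent:
\begin{enumerate}
\item[(1)] some key-invariant continuous $({>}0/{<}0)$ GNN expresses $\Q$;
\item[(2)] each of $\Q$ and $\Q^c$ is expressed by some key-invariant continuous GNN;
\item[(3)] some key-oblivious continuous GNN expresses $\Q$;
\item[(4)] $\Q$ is strongly local and CR-invariant.
\end{enumerate}
\end{theorem}

In~\cite{SBGC}, Leighton's theorem supplies a common finite cover of two equivalent graphs. A GNN with $L$ layers cannot tell whether the covering condition holds beyond depth $L$, so the tree of Lemma~\ref{lem:tree} suffices.

\subsection{Arbitrary Combination Functions}

\begin{theorem}[{\cite[Section~5.2.1]{SBGC}}]\label{thm:sum}
The queries expressed by key-invariant \LocalSum{} GNNs are exactly the strongly local ones.
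\end{theorem}

Here each node stores one real number that names the subgraph it has seen so far. The names are chosen so that a sum reveals its summands, and each layer takes a union of subgraphs.

\section{Further Aspects}\label{sec:further}

\subsection{Order-Preserving Symmetries}

Suppose that acceptance by a \LocalMax{} GNN depends only on the order of the keys. The formula $\psi$ of Appendix~\ref{app:max} then defines the resulting query on ordered graphs. This recovers the variant in~\cite[Section~6.3]{SBGC}.

\subsection{Restricted Key Spaces}

The same proof works if invariance is assumed only for keys from some fixed infinite set. One enumerates countably many of these keys and applies Ramsey's theorem to their indices.

\section{Conclusion}

The four theorems follow from two observations. Relations can be pulled back through a \LocalMax{} layer by first-order means, and graphs that are equivalent for $L$ rounds share a covering tree up to depth $L$. Our formulas still use the order, so we do not settle the question of~\cite{SBGC} whether key-invariant \LocalMax{} GNNs lie within plain first-order logic.

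\appendix

\section{Proofs for Section~\ref{sec:oblivious}}

\subsection{Proofs of Lemmas~\ref{lem:transfer} and~\ref{lem:tree}: Covering Trees}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We show by induction on $i$ that $h_i(x)=h_i(\pi(x))$ whenever $x$ is within distance $L-i$ of $t$. For $i=0$ this holds because labels and values are preserved. If $x$ is within distance $L-i-1$, the hypothesis applies to $x$ and its neighbors. So $x$ and $\pi(x)$ have the same vector and aggregate the same set (for \LocalMax) or multiset (for \LocalSum) of vectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We grow $T$ from its root. Each node of depth $d$ is tagged by a pair $(a,b)\in V(G)\times V(H)$ with $a\sim_{L-d}b$, and it gets the common label of $a$ and $b$. The root has tag $(u,v)$.

Let $x$ have depth $d<L$ and tag $(a,b)$. If $x$ has a parent, then the parent's tag lies in $N(a)\times N(b)$ and is a $\sim_{L-d-1}$-equivalent pair. Choose a set $M\subseteq N(a)\times N(b)$ of $\sim_{L-d-1}$-equivalent pairs, containing the parent's tag if there is one, as follows.
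\begin{itemize}
\item For \LocalMax, take all such pairs. As $a\sim_{L-d}b$, the set $M$ projects onto $N(a)$ and $N(b)$.
\item For \LocalSum, each $\sim_{L-d-1}$-class has equally many members in $N(a)$ and in $N(b)$. Match them class by class, starting with the parent's tag. Both projections of $M$ are bijective.
\end{itemize}
Give $x$ one child for each pair in $M$ other than the parent's tag. The tags of the neighbors of $x$ then list $M$ without repetition. Hence the two coordinates of the tags are $L$-covers.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:oblivious}: Characterizations}

Clearly (c) implies (b). Also (b) implies (a): in a key-oblivious GNN, $h_i(v)$ depends only on the $\sim_i$-class of $v$, by induction on $i$.

\paragraph{\LocalMax, (a) to (d).}
There are finitely many $\sim_i$-classes, and each class $c$ is defined by a modal formula $\chi_c$. For $i=0$ it specifies the label. For a $\sim_{i+1}$-class, it specifies the $\sim_i$-class and says which of the formulas $\Diamond\chi_c$ hold, for $\sim_i$-classes $c$. So $\Q$ is defined by a finite disjunction.

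\paragraph{\LocalMax, (d) to (c).}
Compute the truth values in $\{0,1\}$ of the subformulas, one per layer, retaining the earlier ones. Use $1$ for $\top$, $1-x$ for $\neg$, $\mathrm{ReLU}(x+y-1)$ for $\wedge$, and the maximum over neighbors for $\Diamond$. Finally apply $2x-1$.

\paragraph{\LocalSum, (a) to (c).}
Assign distinct primes $q_c$ to the countably many classes $c$ of $\sim_0,\dots,\sim_L$. We arrange that $h_{i+1}(v)=\log q_c$, where $c$ is the $\sim_i$-class of $v$. The first layer reads this off the label. By unique factorization, a sum of such logarithms determines the multiset of classes. So each later layer has the information it needs. One more layer maps the $\sim_L$-classes in $\Q$ to $1$ and the others to $-1$. Each combination function has been prescribed only on integer vectors or on a subset of $\{\log n:n=1,2,\dots\}^2$. These sets are closed and discrete, so continuous extensions exist.

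\paragraph{\LocalSum, (a) to (d).}
CR-invariance is immediate. Strong locality follows from (c) and Lemma~\ref{lem:transfer}.

\paragraph{\LocalSum, (d) to (a).}
Let $r$ be a radius of locality, let $L=r+1$, and suppose $u\sim_L v$. Take $T^t$ from Lemma~\ref{lem:tree}. By symmetry it suffices to show that $G^u\in\Q\iff T^t\in\Q$.

The $L$-cover $\pi:T^t\to G^u$ is injective on every neighborhood, since nodes of depth $L$ have only one neighbor. Add isolated nodes to $T$, extending $\pi$ in a label-preserving way, until all fibers $\pi^{-1}(a)$ have the same size. For each edge $ab$ of $G$, the edges between $\pi^{-1}(a)$ and $\pi^{-1}(b)$ form a matching. Extend it to a perfect matching, and call the resulting graph $F$.

Now $\pi$ maps every neighborhood in $F$ bijectively to the corresponding one in $G$. By induction on $i$, we get $x\sim_i\pi(x)$ for all $x\in V(F)$ and all $i$. Hence $G^u\in\Q\iff F^t\in\Q$. A node of $T$ of depth at most $r$ was already matched over every edge at its image, so it gained no edge. Thus $F^t\ball r=T^t\ball r$, and $F^t\in\Q\iff T^t\in\Q$. \qed

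\section{Proofs for Section~\ref{sec:max}}

\subsection{Proofs of Lemma~\ref{lem:collapse} and Theorem~\ref{thm:maxcollapse}: The Continuous Case}\label{app:collapse}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
Suppose that $u\sim_L v$, $G^u\in\Q$ and $H^v\in\Q^c$. Take $T^t$ from Lemma~\ref{lem:tree}, and pull any keying of $G$ back to a valuation of $T$. By Lemma~\ref{lem:transfer}, the GNN for $\Q$ has positive output at $t$. This output is a continuous function of the valuation, and keyings are dense in $\R^{V(T)}$. So the output is positive for some keying of $T$, which means $T^t\in\Q$. The same argument with $H$ and the GNN for $\Q^c$ gives $T^t\in\Q^c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxcollapse}]
Negating the output shows that (1) implies (2). By Lemma~\ref{lem:collapse}, (2) implies that $\Q$ is $L$-round invariant for some $L$. By Proposition~\ref{prop:oblivious}, this is equivalent to each of (3) and (4), and it implies (1) through item (c).
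\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}: \LocalMax{} GNNs and Order-Invariant FO}\label{app:max}

Fix a \LocalMax{} GNN with $L$ layers. A \emph{key formula} is a first-order formula with atoms $E(x,y)$, $p(x)$ and $S(\key(x_1),\dots,\key(x_k))$, where $S$ may be any subset of $\R^k$. We call atoms of the last kind \emph{key atoms}.

\begin{lemma}\label{lem:pullback}
For every $i\le L$, every $k\ge1$ and every $R\subseteq(\R^{D_i})^k$, there is a key formula $\varphi_{i,R}$ such that, in every keyed graph,
\[
\varphi_{i,R}(v_1,\dots,v_k)\iff (h_i(v_1),\dots,h_i(v_k))\in R
\]
for all non-isolated nodes $v_1,\dots,v_k$. For $i=0$ this holds for all nodes.
\end{lemma}

\begin{proof}
For $i=0$, distinguish the finitely many possible labelings of $v_1,\dots,v_k$. Once the labels are fixed, the condition is a key atom.

Assume the lemma for $i$, and write $D=D_i$. Call $(w_1,\dots,w_D)$ a \emph{witness} for $v$ if each $w_j$ maximizes the $j$-th coordinate of $h_i$ over $N(v)$. Every non-isolated node has a witness. Neighbors are non-isolated, so the hypothesis applies to them, and witnesses are defined by
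\[
\mu(x,\bar y)\;=\;\bigwedge_{j=1}^{D}\Bigl(E(x,y_j)\wedge\forall z\,\bigl(E(x,z)\to\varphi_{i,\le_j}(z,y_j)\bigr)\Bigr),
\]
where $\le_j$ compares two vectors by their $j$-th coordinates. For \emph{every} witness for $v$ we have
\[
h_{i+1}(v)=f\bigl(h_i(v),h_i(w_1),\dots,h_i(w_D)\bigr),
\]
where $f(a,b_1,\dots,b_D)=\com_{i+1}\bigl(a,((b_1)_1,\dots,(b_D)_D)\bigr)$. Given $R\subseteq(\R^{D_{i+1}})^k$, let $R'\subseteq(\R^D)^{k(D+1)}$ be its preimage under the $k$-fold product $f\times\dots\times f$. Then
\[
\varphi_{i+1,R}(x_1,\dots,x_k)\;=\;\exists\bar y_1\cdots\exists\bar y_k\,\Bigl(\bigwedge_{s=1}^{k}\mu(x_s,\bar y_s)\ \wedge\ \varphi_{i,R'}(x_1,\bar y_1,\dots,x_k,\bar y_k)\Bigr)
\]
is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Suppose that the GNN is key-invariant and expresses $\Q$. At an isolated node $u$, acceptance is a condition of the form $h_0(u)\in A$. So acceptance on all keyed graphs is defined by the key formula
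\[
\varphi(x)\;=\;\bigl(\exists y\,E(x,y)\wedge\varphi_{L,(0,\infty)}(x)\bigr)\vee\bigl(\neg\exists y\,E(x,y)\wedge\varphi_{0,A}(x)\bigr).
\]

Let $m\ge1$ bound the arities of the finitely many relations $S$ in $\varphi$. Color each set $\{a_1<\dots<a_m\}\subseteq\mathbb N$ by the truth values of all statements $(a_{j_1},\dots,a_{j_k})\in S$, for these $S$ and all $j_1,\dots,j_k\in\{1,\dots,m\}$. By Ramsey's theorem, all $m$-element subsets of some infinite $K\subseteq\mathbb N$ have the same color. The entries of any tuple in $K^k$ with $k\le m$ form an initial segment of such a subset. Hence membership of the tuple in $S$ depends only on its \emph{order type}, that is, on which entries are smaller than which.

Obtain an $\mathrm{FO}(<)$ formula $\psi(x)$ from $\varphi(x)$ by replacing each key atom with the disjunction of the order types for which it holds on $K$. Given $G^u$ and any linear order $<$ on $V(G)$, assign keys from $K$ in increasing order. Then
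\[
(G,<)\models\psi(u)\iff(G,\key)\models\varphi(u)\iff G^u\in\Q,
\]
where the last step is key-invariance. Thus $\Q$ is in $\mathrm{OrdInvFO}$.
\end{proof}

\section{Proofs for Section~\ref{sec:sum}}

\subsection{Proof of Theorem~\ref{thm:sumcollapse}: The Continuous Case}

Lemma~\ref{lem:collapse} and Proposition~\ref{prop:oblivious} hold for both aggregations. The proof of Theorem~\ref{thm:maxcollapse} in Appendix~\ref{app:collapse} therefore applies word for word. \qed

\subsection{Proof of Theorem~\ref{thm:sum}: Completeness of \LocalSum{} GNNs}\label{app:sum}

Strong locality is necessary, since the output at $u$ of a GNN with $L$ layers depends only on the keyed graph $G^u\ball L$ (Lemma~\ref{lem:transfer}). Conversely, let $\Q$ be strongly local with radius $r$.

There are continuum many pointed graphs $P$ whose nodes are reals. Assign to them reals $e(P)$ that are linearly independent over $\mathbb Q$. A finite sum of these numbers, with repetitions allowed, determines which graphs $P$ occur in it.

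In a keyed graph $G$, identify each node with its key. Let $B_i(v)$ be the subgraph, pointed at $v$, that consists of $v$ and of all edges having an endpoint at distance less than $i$ from $v$, together with their endpoints. Then $B_0(v)$ is the single labeled node $v$, and
\[
B_{i+1}(v)=B_i(v)\cup\bigcup_{w\in N(v)}\bigl(B_i(w)\cup\{vw\}\bigr).
\]
Each neighbor $w$ is the chosen node of $B_i(w)$. So the two numbers $e(B_i(v))$ and $\sum_{w\in N(v)}e(B_i(w))$ determine $e(B_{i+1}(v))$, by a rule that does not depend on $G$. Use this rule as a combination function, with value $0$ on arguments that never arise. Let the first layer compute $e(B_0(v))$ from the label and the key. After $r+1$ further layers, $u$ holds $e(B_{r+1}(u))$.

A last layer maps $e(P)$ to $1$ if $P\in\Q$, and every other number to $-1$. Since $B_{r+1}(u)\ball r=G^u\ball r$, the GNN accepts exactly when $G^u\in\Q$, whatever the keys are. \qed

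\end{document}
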